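# Well-posedness and hydrodynamic limit for the granular model of congested crowd motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove uniqueness and $L^1$-contraction for the granular model of crowd motion, in every dimension and in Lipschitz domains with walls and exits. The drift may be any $BV$ field with integrable divergence that does not point inward at the exit. Uniqueness can fail if the divergence is only a measure. We then derive the model as the hydrodynamic limit of a stochastic system of toppling cubes, and we show that its variational and Monge–Kantorovich formulations are equivalent. These two results answer the open problems stated by Igbida and Urbano. We also show that their $p$-Laplacian approximation converges strongly, without extracting subsequences.

## 1. Introduction and results

The granular model for a crowd of density $u$, with desired velocity $V$ and source $f$, is
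$$
\begin{gathered}
\partial_tu+\nabla\cdot(uV-m\nabla v)=f,\qquad 0\le u\le1,\quad v\ge0,\quad (1-u)v=0,\\
|\nabla v|\le1,\qquad m\ge0,\qquad m(1-|\nabla v|)=0 .
\end{gathered}\tag{1}
$$
The potential $v$ vanishes at the exit, and there is no flux through the walls. This is the sandpile counterpart of the model of Maury, Roudneff-Chupin and Santambrogio [17], in which $m=1$ and there is no gradient constraint.

### Previous results

Ennaji, Igbida and Jradi [9] introduced (1), studied it numerically, and posed the questions of existence and uniqueness. Igbida and Urbano [14] obtained variational solutions as subsequential weak limits of a $p$-Laplacian problem. Their drift is Sobolev, has bounded divergence and is tangent to the walls. They state two open problems:

* to derive (1) from a stochastic cube model of Evans–Rezakhanlou type;
* to prove that the variational formulation is equivalent to (1) with $m$ a measure.

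Variants of the model are studied in [2, 10]. The case $V=0$, $f=u$ is the compression molding model of Aronsson and Evans [4], who proved existence; see also [12].

For the model of [17], uniqueness is due to Di Marino and Mészáros [7] for monotone drifts, and to Igbida [13] for Sobolev drifts with bounded divergence. Agueh, Carlier and Igbida [1] proved $L^1$-contraction for doubly nonlinear sandpile equations with an $L^1$ source and no drift. To my knowledge, uniqueness for (1) was not known even for smooth $V$.

The continuum limit of Evans and Rezakhanlou [11] has neither a drift nor a density constraint. A particle derivation of the model of [17] is given in [15] in dimension one.

### Setting

Let $\Omega\subset\mathbb R^N$ be a bounded connected Lipschitz domain with outer normal $n$. The exit $\Gamma\subset\partial\Omega$ is closed and nonempty. Put
$$\Gamma_w=\partial\Omega\setminus\Gamma,\qquad X=\overline\Omega\setminus\Gamma,\qquad Q=(0,T)\times\Omega .$$

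Lattice models produce non-Euclidean gradient constraints, so we fix a norm $\|\cdot\|$ on $\mathbb R^N$. Let $d$ be the associated geodesic distance in $\overline\Omega$, and let $d_\Gamma=d(\cdot,\Gamma)$. The distance $d$ is equivalent to the Euclidean one. Set
$$\mathcal K=\{\xi:\ |\xi(x)-\xi(y)|\le d(x,y),\ \xi|_\Gamma=0\},\qquad \mathcal K^+=\{\xi\in\mathcal K:\xi\ge0\}.$$
The Lipschitz condition means $\|\nabla\xi\|_*\le1$ a.e., where $\|\cdot\|_*$ is the dual norm.

Let $\mathcal K_0\subset\mathcal K$ consist of the restrictions of functions in $C_c^\infty(\mathbb R^N\setminus\Gamma)$. It is uniformly dense in $\mathcal K$: truncate, push inward along a transversal field, mollify and rescale. If $\xi$ vanishes near $\Gamma$, its approximations can be taken to vanish on a fixed neighbourhood of $\Gamma$. Fix a countable dense set $\mathcal D=-\mathcal D\subset\mathcal K_0$.

We assume throughout:

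* **(H1)** The norm is Euclidean, or $\Omega$ is convex.
* **(H2)** $V\in L^1(0,T;BV(\Omega;\mathbb R^N))$, $\nabla\cdot V\in L^1(Q)$, and $V\cdot n\ge0$ on $\Gamma$.
* **(H3)** $0\le f\in L^1(Q)$ and $0\le u_0\le1$.

No condition is imposed on $V\cdot n$ at the walls.

**Definition.** A pair $(u,v)$ is *admissible* if:

* $u:[0,T]\to L^\infty(\Omega)$ is weak-* continuous, $0\le u\le1$ and $u(0)=u_0$;
* $v$ is Borel, $v(t)\in\mathcal K^+$ for all $t$, and $(1-u)v=0$ a.e.

An admissible pair is a *solution* if, for all $\xi\in\mathcal K$ and $s<t$,
$$\int_\Omega (u(s)-u(t))\,\xi\le\int_s^t\!\!\int_\Omega \big[uV\cdot\nabla(v-\xi)+f(v-\xi)\big].\tag{2}$$

This is the formulation of [14], with test functions of both signs as in [14, Remark 2.1]. Both signs are needed. If only $\xi\ge0$ is allowed, as in [14, Definition 2.2], then $u=t/T$, $v=0$ qualifies with $V=f=u_0=0$.

**Theorem A (well-posedness).** *A solution exists, and $u\in C([0,T];L^1(\Omega))$. Any two solutions with the same drift and with data $(u_{0,i},f_i)$ satisfy*
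$$\|u_1(t)-u_2(t)\|_{L^1}\le\|u_{0,1}-u_{0,2}\|_{L^1}+\int_0^t\|f_1-f_2\|_{L^1}.\tag{3}$$
*In particular, $u$ is unique. Uniqueness can fail if the condition $\nabla\cdot V\in L^1$ is removed from (H2).*

The theorem covers the shortest-path field $V=-\nabla d_\Gamma$ of a convex planar room with a straight door, whose divergence is in general unbounded. By Gronwall's lemma it also gives uniqueness when $f=u$, as in compression molding. The potential need not be unique: take $u\equiv1$ and $V=f=0$.

### The cube model

There are four parameters: a mesh $\varepsilon$, a toppling range $r\ge\varepsilon$, a step time $\tau$ and a capacity $\kappa\in\mathbb N$.

The *sites* are the points $x\in\varepsilon\mathbb Z^N$ whose cell $C_x=x+[0,\varepsilon)^N$ lies in $\Omega$. Fix $c_0$ such that, for small $\varepsilon$, every point of $\overline\Omega$ is within $d$-distance $c_0\varepsilon$ of a site. Two sites are *neighbours* if $0<d(x,y)\le r$. An extra vertex $\dagger$, the outside, is a neighbour of the sites with $d_\Gamma\le c_0\varepsilon$.

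A configuration has $\eta(x)\in\{0,1,\dots\}$ cubes at each site $x$. Its *pile* is the overflow $h=(\eta-\kappa)^+$, with $h(\dagger)=0$. It is *stable* if $|h(x)-h(y)|\le1$ for all neighbours. The following two operations preserve stability.

* **Insertion at $x$.** A cube starts at $x$ and repeatedly moves to a neighbour where $h$ is lower by one. If it reaches $\dagger$, it leaves. Otherwise it stops at a site with no lower neighbour. This is the rule of [11].
* **Removal at $x$.** If $h(x)=0$, delete a cube at $x$. Otherwise follow a path along which $h$ rises by one at each move, up to a site with no higher neighbour, and delete a cube there. In other words, cubes slide down to fill the hole.

The paths may be chosen by any non-anticipating rule, random or not.

Let $V_\varepsilon,f_\varepsilon$ be the cell averages of $V,f$. The dynamics has two kinds of events.

* At rate $\kappa f_\varepsilon(t,x)$, a new cube is inserted at $x$.
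* At rate $1/\tau$, each cube at $x$ takes a step. It is removed at $x$ and inserted at a site $Y(t,x)$ nearest to $x+\tau V_\varepsilon(t,x)$.

Put $u_\varepsilon=\eta(x)/\kappa$ on $C_x$, and $u_\varepsilon=0$ outside the cells.

**Theorem B (hydrodynamic limit).** *Let $\varepsilon\to0$ with*
$$\tau\to0,\qquad r/\tau\to0,\qquad \kappa r\to\infty .$$
*Assume one of the following:*

*(a) $\varepsilon/r\to0$;*

*(b) $r=\varepsilon$, the norm is $\ell^1$, and $\Omega$ is a coordinate box (nearest-neighbour toppling).*

*Suppose that the initial configurations are stable, and that $\int u_\varepsilon(0)\phi\to\int u_0\phi$ in probability for every $\phi\in C(\overline\Omega)$. Then, for every $\phi\in L^1(\Omega)$,*
$$\sup_{0\le t\le T}\Big|\int_\Omega(u_\varepsilon(t)-u(t))\,\phi\Big|\to0\quad\text{in probability},$$
*where $u$ is the density of Theorem A. The limit does not depend on the rule used to choose paths.*

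### The multiplier $m$ and the limit $p\to\infty$

In the next two theorems the norm is Euclidean.

We recall the tangential gradient [5, 6]. For a finite measure $m\ge0$ on $\overline\Omega$, let $P_m(x)$ be the orthogonal projection onto the $m$-essential span of the fields $\theta\in L^1(m)$ for which $\nabla\cdot(\theta m)$ is a finite measure. For $v\in\mathcal K$, the gradient $\nabla_mv$ is the weak-* limit in $L^\infty(m)$ of $P_m\nabla v_k$, for any $v_k\in\mathcal K_0$ converging uniformly to $v$. In particular $|\nabla_mv|\le1$.

**Theorem C (equivalence).** *An admissible pair is a solution if and only if there is a measurable family of measures $m_t\ge0$ on $\overline\Omega$ such that $\int_0^Tm_t(\overline\Omega)\,dt<\infty$, $|\nabla_{m_t}v(t)|=1$ $m_t$-a.e., and*
$$\frac d{dt}\int u\xi=\int(uV\cdot\nabla\xi+f\xi)-\int\nabla_{m_t}v\cdot\nabla\xi\,dm_t\qquad(\xi\in\mathcal K_0)\tag{4}$$
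*in the sense of distributions. If $\Omega$ is convex and $V\cdot n\le0$ on $\Gamma_w$, one can take $m\in L^1(Q)$, and (1) holds with the ordinary gradient.*

**Theorem D (strong convergence).** *Assume also that $\nabla\cdot V\in L^\infty(Q)$, that $V\cdot n=0$ on $\Gamma_w$, and that $V,f\in L^{q'}(Q)$ for some $N<q<\infty$. For $p\ge q$, let $(u_p,v_p)$ be any weak solution, in the sense of [14], of*
$$\partial_tu_p-\Delta_pv_p+\nabla\cdot(u_pV)=f,\qquad 0\le u_p\le1,\quad v_p\ge0,\quad(1-u_p)v_p=0,$$
*with the same initial and boundary conditions. Then $u_p\to u$ in $C([0,T];L^1(\Omega))$ as $p\to\infty$.*

### Method and scope

The operator $-\nabla\cdot(m\nabla v)$ is multivalued. Two solutions may therefore have the same potential and deposit different singular measures on a common free boundary. Testing with $\operatorname{sgn}(v_1-v_2)$ does not see this.

We show that the deposited mass travels along optimal transport rays. At the end of a ray issuing from $\{v_1=v_2>0\}$, the saturated set of the other solution has density at least $1/2$. This is exactly the threshold needed in the doubling of variables.

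We use ideas of Kruzhkov [16], DiPerna–Lions [8] and Ambrosio [3]. Doubling and renormalization were combined for congestion problems in [13, 14], and inequality (7) below is the $p=\infty$ analogue of a lemma in the appendix of [14]. The discrete energy argument extends that of [11].

We do not treat non-Euclidean norms in nonconvex domains, or steps as short as the toppling range.

## 2. The correction is an optimal transport

For an admissible pair put $w=1-u$ and $\chi=1_{\{v>0\}}$. Define
$$g=f-\nabla\cdot V,\qquad \sigma_t=(V\cdot n)\,\mathcal H^{N-1}|_{\partial\Omega},\qquad G_t=g\,dx+\sigma_t|_{\Gamma_w}.$$
Then $\langle G_t,\xi\rangle=\int(f\xi+V\cdot\nabla\xi)$ for Lipschitz $\xi$ vanishing on $\Gamma$. Set
$$F_\xi(t)=\int w(t)\xi-\int_0^t\!\!\int wV\cdot\nabla\xi .$$
Since $u\nabla v=\nabla v$, inequality (2) reads
$$F_\xi(t)-F_\xi(s)\le\int_s^t\langle G,v-\xi\rangle\qquad(\xi\in\mathcal K).\tag{5}$$

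We will repeatedly use the following observation. Let $s$ be a Lebesgue point of $V:(0,T)\to L^1$, and let $\psi\ge0$ be Lipschitz with $w(s)\psi=0$. Then
$$F_\psi(t)\ge F_\psi(s)-o(|t-s|)\quad\text{as }t\to s.\tag{6}$$
Indeed, $\int w(t)\psi\ge0=\int w(s)\psi$. By weak-* continuity, the time average of $\int wV\cdot\nabla\psi$ tends to $\int w(s)V(s)\cdot\nabla\psi=0$. In particular, $F_\psi'(s)=0$ if this derivative exists.

**Proposition 1.** *Let $(u,v)$ be a solution. There is a measurable family of measures $\nu_t\ge0$ on $X$ with the following properties for a.e. $t$, where $\mu_t=\chi G_t-\nu_t$.*

*(i) $\nu_t$ is concentrated on $\{v(t)=0\}$, and $\nu_t(X)\le G_t(\{v(t)>0\})$.*

*(ii) $F_\xi'=\langle\mu-G,\xi\rangle$ for each Lipschitz $\xi$ vanishing on $\Gamma$. Equivalently,*
$$\frac d{dt}\int u\xi=\int(uV\cdot\nabla\xi+f\xi)-\langle\mu_t,\xi\rangle .$$

*(iii) There is a measure $\gamma_t\ge0$ on $X\times\overline\Omega$ with first marginal $\mu_t^+=\chi G_t^+$, whose second marginal equals $\mu_t^-$ on $X$, and such that*
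$$v(t,x)-v(t,y)=d(x,y)\qquad\gamma_t\text{-a.e.}$$

*Proof.* **Construction of $\nu$.** Applying (5) to $\pm\xi$ shows that $F_\xi$ is absolutely continuous.

Let $\phi\in\mathcal K^+$. Take a Lebesgue point $s$ of $V$, $f$ and $\langle G,v\rangle$ at which $F_\phi'$ exists and $w(s)v(s)=0$. For $0<\delta<1$, use in (5) the function
$$\xi=\max\{v(s),\delta\phi\}=\delta\phi+\psi,\qquad \psi=(v(s)-\delta\phi)^+ .$$
By (6), $\delta F_\phi'(s)\le-\langle G_s,(\delta\phi-v(s))^+\rangle$. Divide by $\delta$ and let $\delta\to0$ to get
$$F_\phi'(s)\le-\langle(1-\chi)G_s,\phi\rangle .\tag{7}$$

Consider the following distribution on $(0,T)\times(\mathbb R^N\setminus\Gamma)$:
$$\varphi\mapsto\iint_Qw(\partial_t\varphi+V\cdot\nabla\varphi)-\int_0^T\langle(1-\chi)G,\varphi\rangle .$$
By (7), it is nonnegative on products of nonnegative functions of $t$ and of $x$. Mollifying with product kernels shows that it is a nonnegative measure. Locally in space its time marginal is absolutely continuous, because the $F_\phi$ are. It therefore has the form $\nu_t\,dt$, and (ii) holds for $\xi\in C_c^\infty(\mathbb R^N\setminus\Gamma)$.

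**Proof of (i) and (ii).** Take nonnegative bump functions $\phi$, one for each rational ball whose closure misses $\Gamma$. For a.e. $t$, (6) gives $\langle\nu_t,\phi\rangle=0$ whenever $v(t)>0$ on $\overline\Omega\cap\operatorname{supp}\phi$. Thus $\nu_t(\{v(t)>0\})=0$.

Next, (5) and separability give, for a.e. $t$,
$$\langle\mu_t,\xi\rangle\le\langle G_t,v(t)\rangle=\langle\mu_t,v(t)\rangle\tag{8}$$
for all $\xi\in\mathcal K$ vanishing near $\Gamma$. Choose $\xi=\max\{v-\delta,-(d_\Gamma-\delta')^+\}$ with $0<\delta'<\delta$. Then
$$\langle\nu_t,v-\xi\rangle\le\langle\chi G_t,v-\xi\rangle,\qquad v-\xi=\min\{\delta,\,v+(d_\Gamma-\delta')^+\}.$$
Let $\delta'\to0$, divide by $\delta$, and let $\delta\to0$. This proves (i). Since $\mu_t\,dt$ is now finite, (ii) and (8) extend to all of $\mathcal K$ by density.

**Proof of (iii).** Collapse $\Gamma$ to a point $*$, and use the metric
$$\hat d(x,y)=\min\{d(x,y),\,d_\Gamma(x)+d_\Gamma(y)\}.$$
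By (i), $\mu_t(X)\ge0$. By (8), $v(t)$ is a Kantorovich potential between $\mu_t^+$ and $\mu_t^-+\mu_t(X)\delta_*$. By Kantorovich–Rubinstein duality, an optimal plan satisfies $v(x)-v(y)=\hat d(x,y)$ a.e.

Since $v(x)-v(y)\le d_\Gamma(x)$, these pairs have $\hat d(x,y)=d(x,y)$ when $y\ne*$. When $y=*$, replace $y$ by a Borel choice of a point of $\Gamma$ nearest to $x$. ∎

## 3. A refined sign function

### Boundary cutoffs

Cover $\partial\Omega$ by finitely many charts in which $\Omega$ lies above a Lipschitz graph in a direction $e_j$. Let $s_j$ be the height above the graph. Take a subordinate smooth partition of unity $\vartheta_0,\vartheta_1,\dots$ on $\overline\Omega$, with $\vartheta_0\in C_c^\infty(\Omega)$. For bounded $a$ and $y\in\partial\Omega$, set
$$\zeta_k=\vartheta_0+\sum_{j\ge1}\vartheta_j\min\{1,(ks_j-1)^+\},\qquad T_ka(y)=\sum_{j\ge1}\vartheta_j(y)\,k\int_{1/k}^{2/k}a(y+se_j)\,ds .$$
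The $\zeta_k$ are Lipschitz, have compact support in $\Omega$, and tend to $1$ in $\Omega$. The operators $T_k$ are positive, and $T_k1=1$.

In a chart, $\nabla s_j\,dx=-n\,d\mathcal H^{N-1}ds$. The $L^1$ convergence of $BV$ functions to their traces therefore gives
$$-\iint_Qa\,V\cdot\nabla\zeta_k=\int_0^T\!\!\int_{\partial\Omega}T_ka\,d\sigma_t\,dt+o(1)\|a\|_\infty .\tag{9}$$

### The covered set

A *kernel* is an even function $0\le\rho\in C_c^\infty(B_1)$ of integral one. We write $\rho_\delta=\delta^{-N}\rho(\cdot/\delta)$.

For $\xi\in\mathcal K^+$, let $R(\xi)\subset X$ consist of:

* the points $y\in\Omega$ with $\liminf_{\delta\to0}\rho_\delta*1_{\{\xi>0\}}(y)\ge\frac12$ for every kernel $\rho$;
* the points $y\in\Gamma_w$ with $T_k1_{\{\xi>0\}}(y)\to1$.

Clearly $\{\xi>0\}\subset R(\xi)$. Countably many kernels and rational $\delta$ suffice in the definition, so $\{(t,y):y\in R(v(t))\}$ is Borel.

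**Lemma 2.** *For $\xi\in\mathcal K^+$ there are a Lebesgue-null set $Z\subset\Omega$ and an $\mathcal H^{N-1}$-null set $Z'\subset\partial\Omega$ with the following property. If $x\in X\setminus(Z\cup Z')$, $y\in X\setminus Z'$, $\xi(x)>0$ and $\xi(x)\ge d(x,y)$, then $y\in R(\xi)$.*

*Proof.* Let $Z$ be the set where $\xi$ is not differentiable. Let $Z'$ be the set where one of the boundary graphs, or $\xi|_{\partial\Omega}$, is not differentiable.

We may assume $\xi(y)=0$. Then $\xi(x)=d(x,y)$, and $\xi(c(s))=s$ along a unit-speed geodesic $c$ from $y$ to $x$.

Suppose $y\in\Gamma_w$. Since $y$ is a minimum point of $\xi$,
$$\xi(y')=o(|y'-y|)\qquad(y'\in\partial\Omega).\tag{10}$$
In this case it suffices to show that $\xi(y+se)>0$ for small $s>0$ whenever $e\cdot n(y)<0$.

**Euclidean norm.** If $y\in\Omega$, then for small $s$ the ball $B(c(s),s)$ lies in $\{\xi>0\}$ and has $y$ on its boundary. Its blow-up at $y$ is a half-space. Kernels are even, so $y\in R(\xi)$.

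If $y\in\Gamma_w$, let $\varrho(s)=\operatorname{dist}(c(s),\partial\Omega)\le s$. Comparing $c(s)$ with its nearest boundary point and using (10) gives $\varrho(s)=s-o(s)$. Since $\partial\Omega$ has a tangent plane at $y$ and $|c(s)-y|\le s$, this forces
$$c(s)=y-s\,n(y)+o(s).$$
Choose $A>0$ with $|e+An(y)|<A$. For small $s$, the point $y+se$ lies in $B(c(As),\varrho(As))$, and $\xi>0$ on this ball.

**Convex domain.** Take $c$ to be the segment. By (10) it is not contained in $\partial\Omega$, so its interior lies in $\Omega$.

If $x\in\partial\Omega$, let $\Sigma=\partial\Omega$. Otherwise let $\Sigma$ be a hyperplane through $x$ transversal to $x-y$. In both cases, every $z$ decomposes as $z'+\lambda(x-y)$ with $z'$ tangent to $\Sigma$ at $x$. There is a point $x'=x+z'+o(|z|)$ in $\Sigma$. For $y+z\in\overline\Omega$ we get
$$\xi(y+z)\ge\xi(x')-\|x'-y-z\|=D\xi(x)z'+\lambda\|x-y\|+o(|z|)=:a\cdot z+o(|z|),$$
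where $a\cdot(x-y)>0$.

If $y\in\Omega$, the blow-up of $\{\xi>0\}$ at $y$ contains the half-space $\{a\cdot z>0\}$. If $y\in\Gamma_w$, then (10) shows that $a$ is normal to $\partial\Omega$ at $y$, hence a negative multiple of $n(y)$. In both cases $y\in R(\xi)$. ∎

**Lemma 3.** *Let $(u,v)$ be a solution and let $R=R(v(t))$. For a.e. $t$, the measure $\mu_t$ is concentrated on $R$, and $\mu_t=1_R\,\sigma_t$ on $\Gamma_w$. Every weak-\* limit $b$ of $T_ku$ equals $1_R$ on the walls, $|\sigma_t|dt$-a.e.*

*Proof.* Use $\xi(1-\zeta_k)$ in Proposition 1(ii), integrate in time, and pass to the limit with (9). This gives $\mu_t=b\,\sigma_t$ on $\Gamma_w$. In particular, $\mu_t$ does not charge $\mathcal H^{N-1}$-null subsets of the walls.

Since also $\mu_t^+=\chi G_t^+$, Lemma 2 with $\xi=v(t)$ applies to $\gamma_t$-a.e. pair $(x,y)$ with $y\in X$. So $\mu_t$ is concentrated on $R$, and $b\,\sigma_t=0$ on $\Gamma_w\setminus R$. On $\Gamma_w\cap R$ we have $b=1$, because $u\ge\chi$. ∎

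Given two solutions, write $R_i=R(v_i(t))$ and define
$$S=\begin{cases}\operatorname{sgn}(v_1-v_2)&\text{where }v_1\ne v_2,\\ 1_{R_1}-1_{R_2}&\text{where }v_1=v_2.\end{cases}$$
Note that $S=0$ on $\Gamma$.

**Proposition 4.** *For a.e. $t$, $\displaystyle\int_XS\,d\mu_{1,t}\ge0\ge\int_XS\,d\mu_{2,t}$.*

*Proof.* By symmetry it suffices to prove the first inequality. We have
$$\int_XS\,d\mu_1=\int(S(x)-S(y))\,d\gamma_1 .$$
For $\gamma_1$-a.e. $(x,y)$, we know that $v_1(x)>0$ and $v_1(x)-v_1(y)=d(x,y)$. Since $v_2\in\mathcal K$, it follows that
$$(v_1-v_2)(y)\le(v_1-v_2)(x).$$
This implies $S(y)\le S(x)$, unless both sides vanish.

If both vanish, then $S(x)=0$ and $v_2(x)=v_1(x)\ge d(x,y)$. Either $y\in\Gamma$, or Lemma 2 with $\xi=v_2$ gives $y\in R_2$, outside a $\gamma_1$-null set. In both cases $S(y)\le0$. ∎

## 4. Renormalization and doubling of variables

Write $La=\partial_ta+\nabla\cdot(aV)$. On $Q$, decompose the spatial derivative as
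$$DV=\nabla V\,dx\,dt+M|D^sV| .$$
By (H2), $\operatorname{tr}M=0$. For a kernel $\rho$, put $\Lambda_\rho=\int|Mz\cdot\nabla\rho(z)|\,dz$. We recall two facts from Ambrosio's theory [3].

**(F1)** Suppose that $|H_\delta(t,x,z)|\le1$ and $H_\delta\to H(t,x)$ in $L^1_{loc}$. Then, for $0\le\varphi\in C_c(Q)$,
$$\limsup_{\delta\to0}\iint\varphi\,\Big|H\,\nabla\cdot V+\int H_\delta\frac{V(x)-V(x-\delta z)}{\delta}\cdot\nabla\rho(z)\,dz\Big|\le\int\varphi\Lambda_\rho\,d|D^sV| .$$
Indeed, the difference quotient is an average of translates of the measure $DV\,z$. The absolutely continuous part converges in $L^1_{loc}$, and $\int\nabla V z\cdot\nabla\rho\,dz=-\nabla\cdot V$. The singular part gives the right-hand side.

**(F2)** There is a countable family of kernels with $\inf_\rho\Lambda_\rho=0$, $|D^sV|$-a.e. Consequently, a distribution bounded above by $C\Lambda_\rho|D^sV|$ for every $\rho$ is nonpositive.

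This is Alberti's lemma. For a trace-free $M$ and a kernel $\rho_0$, the average $A^{-1}\int_0^A\rho_0(e^{sM}z)\,ds$ has $\Lambda\le2/A$. One rescales it into $B_1$ and takes a countable $C^1$-dense family of kernels.

Let $\mathcal A$ be the class of weak-* continuous $a:[0,T]\to L^\infty(\Omega)$ such that $0\le a\le1$ and
$$La=\ell-\lambda\quad\text{in }Q .$$
Here $\ell\in L^1(Q)$, and $\lambda=\lambda_t\,dt\ge0$ is finite on $(0,T)\times\Omega'$ for each $\Omega'\Subset\Omega$.

Write $a^\delta=\rho_\delta*a$ for mollification in space. Then $a^\delta\in W^{1,1}_{loc}$, and (F1) with $H_\delta=a(t,x-\delta z)$ gives
$$La^\delta=\ell^\delta-\lambda^\delta+\mathcal E_\delta,\qquad\limsup_{\delta\to0}\iint\varphi|\mathcal E_\delta|\le\int\varphi\Lambda_\rho\,d|D^sV| .\tag{11}$$
Moreover, $\|\mathcal E_\delta(t)\|_{L^1(\Omega')}\le C|DV(t)|(\Omega)$.

**Lemma 5.** *If $a\in\mathcal A$, then $a\in C([0,T];L^1)$ and*
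$$L(a^2)=2a\ell-a^2\,\nabla\cdot V-\lambda',\qquad0\le\lambda'\le2\lambda .$$

*Proof.* We have $L((a^\delta)^2)=2a^\delta La^\delta-(a^\delta)^2\nabla\cdot V$. By (11), the distribution $\lambda'$ defined by the stated identity satisfies
$$-2\Lambda_\rho|D^sV|\le\lambda'\le2\lambda+2\Lambda_\rho|D^sV| .$$
Now apply (F2).

For $\zeta\in C_c^\infty(\Omega)$, the same formula bounds $|\frac d{dt}\int(a^\delta)^2\zeta|$ by an integrable function independent of $\delta$. So $\int a(t)^2\zeta$ is continuous on $[0,T]$. Together with weak continuity, this gives strong continuity. ∎

**Lemma 6.** *Let $a_1,a_2\in\mathcal A$. Let $v_1,v_2$ be Borel, with $v_i(t)\in\mathcal K^+$ and $a_iv_i=0$. Put $\chi_i=1_{\{v_i>0\}}$ and $R_i=R(v_i(t))$. Then, in $Q$,*
$$
\begin{aligned}
L|a_1-a_2|\le{}&(1-\chi_1)(1-\chi_2)|\ell_1-\ell_2|+\chi_2\ell_1+\chi_1\ell_2\\
&+(1-\chi_2-1_{R_2})\lambda_1+(1-\chi_1-1_{R_1})\lambda_2 .
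\end{aligned}
$$

*Proof.* **Doubling.** Evaluate objects with index 1 at $(t,x)$ and objects with index 2 at $(t,y)$. Put
$$\mathcal L=\partial_t+V(x)\cdot\nabla_x+V(y)\cdot\nabla_y+(\nabla\cdot V)(x),\qquad b_i=\mathcal La_i^\delta .$$
Then $b_1=La_1^\delta$ and $b_2=La_2^\delta+a_2^\delta\,(\nabla\cdot V(x)-\nabla\cdot V(y))$.

Choose $c$ with $\|z\|\le c|z|$, and let $\chi_{i,\delta}=1_{\{v_i>c\delta\}}$. Then $a_i^\delta=0$ where $\chi_{i,\delta}=1$, and $\chi_{i,\delta}\to\chi_i$ pointwise.

Sobolev functions that agree on a set have the same derivatives a.e. on it. So a.e. on $\{a_2^\delta=0\}$ we have $b_2=0$ and $\mathcal L|a_1^\delta-a_2^\delta|=b_1$. The symmetric statement holds on $\{a_1^\delta=0\}$. Therefore
$$\mathcal L|a_1^\delta-a_2^\delta|\le\chi_{2,\delta}b_1+\chi_{1,\delta}b_2+(1-\chi_{1,\delta})(1-\chi_{2,\delta})|b_1-b_2| .$$

Insert (11). The coefficient of $\lambda_1^\delta(t,x)$ is at most $1-2\chi_{2,\delta}(t,y)$, and symmetrically for $\lambda_2^\delta$. For each $t$ these terms are tensor products in $x$ and $y$, so they converge as $\delta\to0$.

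To remove the commutator errors, use independent kernels for $a_1$ and $a_2$, and apply (F2) to each in turn. We obtain
$$
\begin{aligned}
\mathcal L|a_1-a_2|\le{}&(1-\chi_1)(1-\chi_2)|\ell_1-\ell_2|+\chi_2\ell_1+\chi_1\ell_2+|\nabla\cdot V(x)-\nabla\cdot V(y)|\\
&+(1-2\chi_2)\lambda_1+(1-2\chi_1)\lambda_2
\end{aligned}
$$
in $(0,T)\times\Omega\times\Omega$.

**Return to the diagonal.** Test with $\varphi(t,x)\rho_\delta(x-y)$, where $0\le\varphi\in C_c^\infty(Q)$. The left-hand side becomes
$$-\iiint|a_1-a_2|\Big\{\rho_\delta\big(\partial_t\varphi+V(x)\cdot\nabla\varphi\big)+\varphi\big[(V(x)-V(y))\cdot\nabla\rho_\delta+\rho_\delta\nabla\cdot V(y)\big]\Big\}.$$
The first part tends to $\langle L|a_1-a_2|,\varphi\rangle$. By (F1) with $H_\delta=|a_1(t,x)-a_2(t,x-\delta z)|$, the second part is asymptotically bounded by $\int\varphi\Lambda_\rho\,d|D^sV|$.

On the right-hand side, the function terms converge to their values on the diagonal. The measure terms equal
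$$\int\varphi\,(1-2\rho_\delta*\chi_2)\,d\lambda_1+\int\varphi\,(1-2\rho_\delta*\chi_1)\,d\lambda_2+o(1).$$
The definition of $R_i$ gives, at every point of $Q$,
$$\limsup_{\delta\to0}\,(1-2\rho_\delta*\chi_i)\le1-\chi_i-1_{R_i}.$$
Fatou's lemma proves the claim up to the error $\Lambda_\rho|D^sV|$, which (F2) removes. ∎

## 5. Contraction and its sharpness

### Proof of (3)

By Proposition 1, $w_i\in\mathcal A$, with $\ell_i=-(1-\chi_i)g_i$ and $\lambda_i=\nu_i|_\Omega$. Lemma 5 gives $u_i\in C([0,T];L^1)$.

The measure $\nu_1$ is concentrated on $R_1\cap\{v_1=0\}$. On this set, $1-\chi_2-1_{R_2}=S$. Likewise, $1-\chi_1-1_{R_1}=-S$ holds $\nu_2$-a.e. So the measure terms in Lemma 6 add up to $S(\nu_1-\nu_2)$.

Substitute $\nu_i=\chi_ig_i-\mu_i$ in $\Omega$. The function terms become
$$(1-\chi_1)(1-\chi_2)|g_1-g_2|-\chi_2(1-\chi_1)g_1-\chi_1(1-\chi_2)g_2+S(\chi_1g_1-\chi_2g_2).$$
For $(\chi_1,\chi_2)=(0,0),(1,0),(0,1),(1,1)$, this equals respectively
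$$|g_1-g_2|,\qquad g_1-g_2,\qquad g_2-g_1,\qquad S(g_1-g_2).$$
Since $g_1-g_2=f_1-f_2$, we have proved the Kato inequality
$$L|u_1-u_2|\le|f_1-f_2|-S(\mu_1-\mu_2)\quad\text{in }Q.\tag{12}$$

Along a subsequence, $T_ku_i\rightharpoonup b_i$ and $T_k|u_1-u_2|\rightharpoonup\omega$ weak-*. Positivity of $T_k$ gives
$$|b_1-b_2|\le\omega\le\min\{b_1+b_2,\ 2-b_1-b_2\}.$$
By Lemma 3, $b_i=1_{R_i}\in\{0,1\}$ on the walls, $|\sigma|$-a.e. Hence
$$\omega\,\sigma=|1_{R_1}-1_{R_2}|\,\sigma=S(1_{R_1}-1_{R_2})\,\sigma=S(\mu_1-\mu_2)\quad\text{on }\Gamma_w .$$

Test (12) with $\zeta_k$, integrate in time, and use (9). The result is
$$\|u_1(t)-u_2(t)\|_1\le\|u_{0,1}-u_{0,2}\|_1+\int_0^t\Big[\|f_1-f_2\|_1-\int_\Gamma\omega\,d\sigma-\int_XS\,d(\mu_1-\mu_2)\Big].$$
The last two integrals are nonnegative, by (H2) and Proposition 4. This proves (3). Existence is proved in Section 6. ∎

### Non-uniqueness when the divergence is singular

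Take $\Omega=(-2,2)$, $\Gamma=\{\pm2\}$ and $T=1$. Let
$$V=\begin{cases}-\operatorname{sgn}x,&|x|<1,\\ \operatorname{sgn}x,&|x|>1,\end{cases}\qquad u_0=1_{(-1,1)},\qquad f=\tfrac12u_0,\qquad v=(1-|x|)^+ .$$
For any $|c|\le\frac12$, set
$$u=1_{(-1,1)}+(\tfrac12+c)1_{(1,1+t)}+(\tfrac12-c)1_{(-1-t,-1)},\qquad m=\big(1+\tfrac{|x|}2+c\operatorname{sgn}x\big)1_{(-1,1)} .$$
The flux $uV-mv'$ equals $c+x/2$ on $(-1,1)$ and is continuous at $\pm1$. So (1) holds. Moreover, for $\xi\in\mathcal K$,
$$\int mv'\xi'\le\int m=\tfrac52=\int(uVv'+fv).$$
This gives (2) for every such $c$. ∎

## 6. The hydrodynamic limit and existence

**Lemma 7.** *Let $u_j,v_j$ be measurable, with $0\le u_j\le1+o(1)$ and $v_j(t)\in\mathcal K^+$. Assume that $u_j(0)\rightharpoonup u_0$ and $\iint|1-u_j|v_j\to0$. Assume also that, for each $\xi\in\mathcal D$ and uniformly in $s<t$,*
$$\int(u_j(s)-u_j(t))\xi\le\int_s^t\Big[\langle G,v_j\rangle-\int(u_jV\cdot\nabla\xi+f\xi)\Big]+o(1).\tag{13}$$
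*Then a solution $(u,v)$ exists, and $\sup_t|\int(u_j-u)(t)\phi|\to0$ for every $\phi\in L^1(\Omega)$.*

*Proof.* Using $\pm\xi$ in (13) gives
$$\Big|\int(u_j(t)-u_j(s))\xi\Big|\le C\int_s^t(\|V\|_1+\|f\|_1)+o(1).$$
The span of $\mathcal D$ is dense in $L^1$. By the Arzelà–Ascoli argument, a subsequence converges in the stated sense to a weak-* continuous $u$, with $0\le u\le1$ and $u(0)=u_0$.

The set $\mathcal K$ is compact in $C(\overline\Omega)$, so the convergence is uniform over $\phi\in\mathcal K$. Hence
$$\iint(1-u)v_j=\iint(1-u_j)v_j+o(1)\to0 .$$

Along a further subsequence, $v_j\rightharpoonup v$ and $\nabla v_j\rightharpoonup\nabla v$ weak-* in $L^\infty(Q)$. By convexity, $v(t)\in\mathcal K^+$ for a.e. $t$. By the last display, $(1-u)v=0$.

Passing to the limit in (13) gives (2) for $\xi\in\mathcal D$, and then for all $\xi\in\mathcal K$. By (3), $u$ is unique, so the whole sequence $u_j$ converges. ∎

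### Proof of Theorem B

All terms $o(1)$ below are deterministic and uniform over stable configurations.

**Step 1: the pile is close to a function in $\mathcal K^+$.** Put $\alpha=r/(r-2c_0\varepsilon)$ in case (a), and $\alpha=1$ in case (b). Then $\alpha\to1$. For a constant $c_1\ge1$, every stable configuration satisfies
$$r|h(x)-h(y)|\le\alpha\,d(x,y)+r,\qquad rh(x)\le\alpha\,d_\Gamma(x)+c_1r .$$
For the first bound in case (a), cut a geodesic into pieces of length at most $r-2c_0\varepsilon$, and replace the endpoints by nearby sites. In case (b), use a shortest lattice path. For the second bound, take $y$ within $c_0\varepsilon$ of a point of $\Gamma$ nearest to $x$, so that $h(y)\le1$.

Define
$$v_\varepsilon(z)=\max_x\Big(\frac{rh(x)-c_1r}{\alpha}-d(x,z)\Big)^+ ,$$
where the maximum is over sites. The two bounds show that $v_\varepsilon\in\mathcal K^+$ and
$$rh-c_1r\le\alpha v_\varepsilon\le rh\ \text{ at sites},\qquad u_\varepsilon\le1+\frac C{\kappa r}.\tag{14}$$
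In particular, $v_\varepsilon=0$ at every site where $u_\varepsilon<1$. It follows that $\iint|1-u_\varepsilon|v_\varepsilon=o(1)$.

**Step 2: consistency of the steps.** On $C_x$ put
$$B_\varepsilon=\frac{Y(t,x)-x}\tau,\qquad A_\varepsilon\phi=\frac{\phi(Y(t,x))-\phi(x)}\tau .$$
Set both equal to zero outside the cells.

We have $|B_\varepsilon|\le C|V_\varepsilon|$. Also, $|B_\varepsilon-V_\varepsilon|\le C\varepsilon/\tau$ whenever $x+\tau V_\varepsilon\in\Omega$, which holds off a set of vanishing measure. By uniform integrability, $B_\varepsilon\to V$ in $L^1(Q)$.

We claim that
$$A_\varepsilon\xi\to V\cdot\nabla\xi\ \text{ in }L^1(Q)\quad(\xi\in\mathcal K_0),\qquad\int_0^T\sup_{\phi\in\mathcal K}\Big|\int(A_\varepsilon\phi-V\cdot\nabla\phi)\Big|\,dt\to0 .\tag{15}$$
Let $U\in C_c^\infty(Q;\mathbb R^N)$. For $\phi\in\mathcal K$ and small $\tau$,
$$\Big|A_\varepsilon\phi(z)-\frac{\phi(z+\tau U)-\phi(z)}\tau\Big|\le C\big(|B_\varepsilon-U|+\varepsilon/\tau\big).$$
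For smooth $\phi$, the difference quotient converges uniformly to $U\cdot\nabla\phi$. For general $\phi\in\mathcal K$, the change of variables $z\mapsto z+\tau U$ shows that its integral is
$$-\int\phi\,\nabla\cdot U+O(\tau)=\int U\cdot\nabla\phi+O(\tau),$$
uniformly in $\phi$. Letting $\varepsilon\to0$ and then $U\to V$ in $L^1$ proves (15).

At a site with $u_\varepsilon<1$ we have $v_\varepsilon=0$, so $A_\varepsilon v_\varepsilon\ge0$. By (14) and $|A_\varepsilon v_\varepsilon|\le C|V_\varepsilon|$, it follows that
$$u_\varepsilon A_\varepsilon v_\varepsilon\le A_\varepsilon v_\varepsilon+\frac{C|V_\varepsilon|}{\kappa r},\qquad A_\varepsilon(rh)=\alpha A_\varepsilon v_\varepsilon+O(r/\tau).$$
Together with (15), this gives, uniformly in $s<t$,
$$\int_s^t\!\!\int u_\varepsilon A_\varepsilon(rh)\le\int_s^t\!\!\int V\cdot\nabla v_\varepsilon+o(1).\tag{16}$$

**Step 3: a pathwise energy inequality.** Fix $\xi\in\mathcal D$ and put $\xi(\dagger)=0$. For small $\varepsilon$, the values of $\xi$ at neighbours differ by at most $r$. Hence
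$$\Psi=rh-\xi$$
does not increase along downhill paths and does not decrease along uphill paths. Define
$$E(\eta)=\sum_x\Big[\frac r2h(x)(h(x)+1)-\xi(x)\eta(x)\Big].$$
Depositing a cube at $z$ changes $E$ by at most $\Psi(z)+r$, also when $z=\dagger$. Deleting a cube at $z$ changes $E$ by $-\Psi(z)$, and does not increase $\Psi$ anywhere.

So, whatever paths are chosen, each event satisfies $\Delta E\le J$, where
$$J=\begin{cases}\Psi(x)+r&\text{for a birth at }x,\\ \Psi(Y)-\Psi(x)+r&\text{for a step from }x\text{ to }Y.\end{cases}$$
Here $\Psi$ is evaluated just before the event.

Let $\mathcal M_t$ be the sum of $\varepsilon^N\kappa^{-1}J$ over the events up to time $t$, minus its compensator. We have $|J|\le C$ for all events, and $|J|\le C(\tau|V_\varepsilon|+r)$ for steps. Doob's inequality gives
$$\mathbb E\sup_t\mathcal M_t^2\le C\,\frac{\varepsilon^N}\kappa\Big(\|f\|_{L^1(Q)}+\|V\|_{L^1(Q)}+\frac r\tau\Big)\to0 .$$

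Since $h\le C/r$, we have $\varepsilon^N\kappa^{-1}E=-\int u_\varepsilon\xi+O(\varepsilon+1/(\kappa r))$. Summing $\Delta E\le J$ over $(s,t]$ yields
$$\int(u_\varepsilon(s)-u_\varepsilon(t))\xi\le\int_s^t\varepsilon^N\sum_x\Big[f_\varepsilon(\Psi+r)+u_\varepsilon\Big(A_\varepsilon\Psi+\frac r\tau\Big)\Big]+\mathcal M_t-\mathcal M_s+o(1).$$
By (14), the birth term is $\int_s^t\!\int f(v_\varepsilon-\xi)+o(1)$. By (15) and (16), the step term is at most
$$\int_s^t\!\!\int(V\cdot\nabla v_\varepsilon-u_\varepsilon V\cdot\nabla\xi)+o(1).$$
This is (13), up to the error $2\sup_t|\mathcal M_t|$.

**Step 4: conclusion.** Take any sequence $\varepsilon\to0$ and realize the processes on one probability space. Along a subsequence, almost surely, $u_\varepsilon(0)\rightharpoonup u_0$ and $\sup_t|\mathcal M_t|\to0$ for all $\xi\in\mathcal D$.

Lemma 7 applies to each such outcome, and its limit is the deterministic density $u$. Every sequence thus has an almost surely convergent subsequence with this limit. This proves convergence in probability. ∎

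The argument did not assume that a solution exists. Choose
$$r=\varepsilon^{1/2},\qquad\tau=\varepsilon^{1/4},\qquad\kappa=\lceil1/\varepsilon\rceil,\qquad\eta_0(x)=\Big\lfloor\kappa\,\varepsilon^{-N}\!\int_{C_x}u_0\Big\rfloor .$$
Then Lemma 7 produces a solution. This completes the proof of Theorem A. ∎

## 7. Proof of Theorem C

**A solution satisfies (4).** Choose the plans $\gamma_t$ of Proposition 1 measurably in $t$, and choose geodesics $c_{x,y}$ from $y$ to $x$ in a Borel way [19, Corollary 5.22 and Proposition 7.16]. Define a vector measure $\Phi_t$ by
$$\int\zeta\cdot d\Phi_t=\int\!\!\int_0^1\zeta(c_{x,y}(s))\cdot c_{x,y}'(s)\,ds\,d\gamma_t .$$
For smooth $\phi$,
$$\int\nabla\phi\cdot d\Phi_t=\int(\phi(x)-\phi(y))\,d\gamma_t .$$
So $\nabla\cdot\Phi_t$ is a finite measure, and the right-hand side equals $\langle\mu_t,\phi\rangle$ for $\phi\in\mathcal K_0$.

Write $\Phi_t=\theta m_t$ with $|\theta|=1$. Then $P_{m_t}\theta=\theta$, and
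$$m_t(\overline\Omega)\le\int d(x,y)\,d\gamma_t=\langle\mu_t,v(t)\rangle ,$$
which is integrable in $t$. Approximating $v(t)$ in $\mathcal K_0$ gives
$$\int\theta\cdot\nabla_{m_t}v\,dm_t=\langle\mu_t,v(t)\rangle\ge m_t(\overline\Omega).$$
Since $|\nabla_{m_t}v|\le1$, this forces $\theta=\nabla_{m_t}v$. Proposition 1(ii) is now (4).

Suppose that $\Omega$ is convex and $V\cdot n\le0$ on $\Gamma_w$. Then $\gamma_t$ is optimal for the cost $|x-y|$, and its first marginal $\chi g^+dx$ is absolutely continuous. The transport density of such a plan is absolutely continuous [18, Section 4.3], and it dominates $m_t$. So $m\in L^1(Q)$.

In this case, the approximations of $v(t)$ have gradients converging weak-* to $\nabla v$ in $L^\infty(\Omega)$. The same computation gives $\theta=\nabla v$, $m_t$-a.e.

**Equation (4) implies (2).** Put $\theta=\nabla_{m_t}v$. Equation (4) says that
$$F_\xi'=\int\theta\cdot\nabla\xi\,dm_t-\langle G_t,\xi\rangle .\tag{17}$$
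Take smooth functions $\beta_k$ on $\mathbb R$ with $0\le\beta_k'\le1$, with $\beta_k=0$ on $(-\infty,1/k]$, and with $|\beta_k(s)-s^+|\le2/k$. For a.e. $t$, (17) holds simultaneously for the countably many functions $\beta_k\circ\phi$ with $\phi\in\mathcal D$.

Fix such a time $t$ at which (6) applies and $w(t)v(t)=0$. Choose $\phi_k\in\mathcal D$ with $\|\phi_k-v(t)\|_\infty<1/k$. Then $\xi_k=\beta_k\circ\phi_k$ is nonnegative, vanishes on $\{v(t)=0\}$, and tends uniformly to $v(t)$.

By (6), $F_{\xi_k}'(t)=0$. Letting $k\to\infty$ in (17) gives
$$m_t(\overline\Omega)=\int|\theta|^2dm_t=\langle G_t,v(t)\rangle .$$
Therefore $F_\xi'\le\langle G,v-\xi\rangle$ for every $\xi\in\mathcal K_0$. By density, (5) holds. ∎

## 8. Proof of Theorem D

Fix a sequence $p\to\infty$. Put $w_p=1-u_p$, $\chi_p=1_{\{v_p>0\}}$ and $\Phi_p=|\nabla v_p|^{p-2}\nabla v_p$.

By the definition of weak solution, $v_p\in L^p(0,T;W^{1,p})$ vanishes on $\Gamma$, and
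$$F_\xi'=\int\Phi_p\cdot\nabla\xi-\int g\xi$$
for all $\xi\in W^{1,p}$ vanishing on $\Gamma$. Here $F_\xi$ is formed with $w_p$. At Lebesgue points of $\Phi_p$, $V$ and $g$ in $L^{p'}$, this holds for all $\xi$ simultaneously. At these times, (6) is also valid for $\psi\in W^{1,p}$.

**Estimates.** Apply (6) to $\psi=v_p(t)$ and use Morrey's inequality. With $C$ independent of $p$,
$$\int|\nabla v_p|^p=\int gv_p,\qquad\|\nabla v_p(t)\|_p^{p-1}+\|\Phi_p(t)\|_1\le C\|g(t)\|_1 .\tag{18}$$

Next apply (6) to $\psi=\phi\min\{1,v_p(t)/\delta\}$, where $0\le\phi\in C_c^\infty(\Omega)$. Drop the nonnegative term containing $|\nabla v_p|^p$ and let $\delta\to0$. This gives $\int\Phi_p\cdot\nabla\phi\le\int g\chi_p\phi$. Thus
$$Lw_p=-(1-\chi_p)g-\nu_p,\qquad\nu_p=\chi_pg+\nabla\cdot\Phi_p\ge0,\qquad\langle\nu_{p,t},\phi\rangle\le C_\phi\|g(t)\|_1 .\tag{19}$$

**Weak convergence.** Let
$$\tilde v_p(t,x)=\min_y\{v_p(t,y)+d(x,y)\}.$$
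Then $\tilde v_p(t)\in\mathcal K^+$ and $w_p\tilde v_p=0$.

By (18), for a.e. $t$ the sequence $v_p(t)$ is precompact in $C(\overline\Omega)$, with all limit points in $\mathcal K^+$. So $\|v_p(t)-\tilde v_p(t)\|_\infty\to0$. Since $\|g(t)\|_1\|v_p(t)\|_\infty\le C(1+\|g(t)\|_1^{q'})$, dominated convergence gives $\iint|g|\,|v_p-\tilde v_p|\to0$.

For $\xi\in\mathcal K$, Young's inequality and (18) give
$$\int\Phi_p\cdot\nabla\xi\le\int gv_p+|\Omega|/p .$$
Hence $(u_p,\tilde v_p)$ satisfies (13). By Lemma 7, $u_p(t)\rightharpoonup u(t)$, uniformly in $t$.

**Strong convergence.** By Lemma 5 and (19), the functions $t\mapsto\int w_p^2\phi$ are equicontinuous for each $\phi\in C_c^\infty(\Omega)$. Along a subsequence, $w_p(t)^2\rightharpoonup z(t)$ uniformly in $t$. The limit satisfies $z\in\mathcal A$, $w^2\le z\le w$ and $z(0)=w(0)^2$. Moreover,
$$L(w^2)=-2gw-w^2\nabla\cdot V-\lambda_1,\qquad Lz=-2gw-z\,\nabla\cdot V-\lambda_2,$$
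with $0\le\lambda_1\le2\nu$ and $\lambda_2\ge0$.

Put $D=z-w^2\ge0$. The distribution $LD$ is a measure, and we bound it separately on $R=R(v(t))$ and on its complement.

* Off $R$ we have $\lambda_1=0$ by Lemma 3, so $LD\le|\nabla\cdot V|D$.
* On $R$, apply Lemma 6 with $a_1=w^2$, $a_2=z$ and $v_1=v_2=v$. Its function terms are at most $|\nabla\cdot V|D$, and its measure terms are nonpositive on $R$.

Thus $LD\le\|\nabla\cdot V\|_\infty D$ in $Q$. Test with $\zeta_k$ and use (9). The boundary term is nonpositive, since $\sigma\ge0$. As $D(0)=0$, Gronwall's lemma gives $D=0$.

Finally, $\{w(t)\}$ is compact in $L^1$. Therefore
$$\int(w_p-w)^2=\int(w_p^2-2w_pw+w^2)\to0$$
uniformly in $t$. The limit does not depend on the subsequence, so the whole family converges. ∎
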